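\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\toric}{\mathcal{V}}
\newcommand{\tm}{\widetilde{\mathcal{M}}}
\newcommand{\tn}{\widetilde{\mathcal{N}}}
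\newcommand{\tco}{\widetilde{\mathcal{O}}}
\newcommand{\tu}{\widetilde{\mathfrak u}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\Exterior}{{\textstyle\bigwedge}}

\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[Affinization and the generalized Springer resolution]
{Affinization and Graham's generalization of the Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cm$ be the spectrum of the ring of regular functions on the universal
cover of the principal nilpotent orbit in a semisimple Lie algebra. Graham
used a toric variety to construct an analogue $\tm \to \cm$ of the Springer
resolution. We give a short proof of his main theorem, in which the map is
obtained as the affinization of $\tm$ and nothing needs to be known about
$\cm$ in advance. We then derive his two applications without toric
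resolutions, the Grauert--Riemenschneider theorem, or case-by-case
calculation. The proof of the main theorem also applies to the universal
cover of any nilpotent orbit.
\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Let $G$ be a simply connected complex semisimple group, with center $Z$ and
Lie algebra $\fg$, and let $\mu: \tn \to \cn$ be the Springer resolution of
the nilpotent cone. Write $\co^{pr}$ for the principal nilpotent orbit and
$\tco^{pr}$ for its universal cover, and put $\cm = \Spec R(\tco^{pr})$,
where $R$ denotes the ring of regular functions. In \cite{Gra19}, Graham
builds a variety $\tm$ out of an affine toric variety. His main theorem
\cite[Theorem 4.8]{Gra19} places it in a $G$-equivariant commutative diagram
\begin{equation} \label{e.diagram}
\begin{CD}
\tm @>{\teta}>> \tn \\
@V{\tmu}VV @VV{\mu}V \\
\cm @>{\eta}>> \cn
\end{CD}
\end{equation}
in which $\teta$ and $\eta$ are quotients by $Z$, and $\tmu$ is proper and an
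isomorphism over $\tco^{pr}$. The variety $\tm$ has since been used to study
the generalized Springer correspondence (\cite{GPR20}, \cite{GPR26}). Our aim
is to give a short proof of this theorem.

The proof in \cite{Gra19} starts from $\cm$. The cover $\tco^{pr}$ is embedded
in a representation of $G$, and $\cm$ is shown to be the normalization of its
closure. Next, a fiber of $\tm$ over the flag variety is mapped to $\cm$ and
shown to be the normalization of the closure of a Borel orbit. The map $\tmu$
is assembled from this map, and is proved proper by factoring it into four
others.

We start instead from $\tm$ and the proper map $\mu \circ \teta$. Computing a
single fiber shows that the inverse image of $\co^{pr}$ is $\tco^{pr}$. A
function on $\tco^{pr}$ satisfies a monic equation with $Z$-invariant
coefficients, so it extends to $\tm$. Hence $\cm = \Spec R(\tm)$, and $\tmu$
is the canonical map from a variety to the spectrum of its ring of functions.
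Its properties follow formally. No embedding in a representation and no Borel
orbit closure is needed.

The closest earlier arguments are the following. Extension of functions by
integrality already appears in \cite[Proposition 4.7]{Gra19}. Namikawa
\cite{Nam19} uses Stein factorization, of which our factorization of
$\mu \circ \teta$ is an instance, to map partial resolutions to covers of
orbit closures. Graham, Larson and San Miguel Malaney \cite[Section 2]{GLS26}
take a finite cover $\cm \to \cn$ as given, define $\tm$ as the normalization
of a resolution in the function field of $\cm$, and patch $\tmu$ together from
inclusions of integral closures. To deduce Graham's theorem in that way, one
must first show that $\Spec R(\tco^{pr})$ is such a cover and contains
$\tco^{pr}$, and then identify the toric construction with the normalization.
These steps and the patching are absent here. Finite generation of
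$R(\tco^{pr})$ and the open embedding $\tco^{pr} \hookrightarrow \cm$ are
conclusions of the same lemma that produces $\tmu$.

There are two applications of \eqref{e.diagram} in \cite{Gra19}: Broer's
theorem \cite[Cor.~6.3]{Bro98} that $\cm$ is Gorenstein with rational
singularities, and the formula of \cite{Gra92} for $R(\cm)$ as a $G$-module.
The proofs there use canonical sheaves on a toric resolution of $\tm$, a
criterion of Hinich \cite{Hin91}, the Grauert--Riemenschneider theorem, and a
conjugacy statement for weights which is checked type by type. We obtain both
applications from the structure sheaf of $\tm$. The point is that the weights
describing this sheaf have minimal length in their cosets modulo the root
lattice, and we prove this uniformly. The cohomology vanishing then comes from
Hesselink's method \cite{Hes76}, as it did in \cite{Gra92}.

The paper is arranged as follows. Section \ref{s.prelim} fixes notation and
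proves the lemma on affinization. Section \ref{s.toric} recalls the toric
variety, and Section \ref{s.main} proves the main theorem. Section
\ref{s.applications}, which is not needed for the main theorem, gives the
applications. Section \ref{s.other} treats an arbitrary nilpotent orbit. No
result of \cite{Gra19} or \cite{GLS26} is used in our proofs.

\section{Preliminaries} \label{s.prelim}

Varieties are irreducible and defined over $\C$. If a group $H$ acts on a
variety, $H^x$ is the stabilizer of a point $x$, and $H^x_0$ is its identity
component. If $C$ is a finite group acting on $X$, a map $q: X \to Y$ is a
\emph{quotient by $C$} if it is finite and $C$-invariant, and
$\co_Y = (q_* \co_X)^C$. The fibers of $q$ are then the $C$-orbits. This
property is local on $Y$, and is preserved by taking the product with a
variety.

\subsection{Affinization} \label{ss.affinization}
For any variety $X$ there is a canonical map $X \to \Spec R(X)$, called the
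affinization, through which every map from $X$ to an affine variety factors.
It is equivariant for any algebraic group acting on $X$.

\begin{Lem} \label{lem.affinization}
Let $\psi: X \to N$ be a proper map, where $X$ is normal and $N$ is affine.
Let $O \subset N$ be a dense open set with $R(O) = R(N)$, and put
$X^{\circ} = \psi^{-1}(O)$. Assume that $X^{\circ} \to O$ is a quotient by a
finite group $C$. Then:
\begin{enumerate}
\item $R(X) = R(X^{\circ})$, and $M = \Spec R(X^{\circ})$ is a normal variety.
\item In the resulting factorization
$X \xrightarrow{\varphi} M \xrightarrow{\eta} N$ of $\psi$, the map $\eta$ is
a quotient by $C$, the map $\varphi$ is proper, and
$\varphi: X^{\circ} \to \eta^{-1}(O)$ is an isomorphism.
\end{enumerate}
\end{Lem}

\begin{proof}
Any $f \in R(X^{\circ})$ is a root of the monic polynomial
$\prod_{c \in C} (t - c \cdot f)$. The coefficients lie in
$R(X^{\circ})^C = R(O) = R(N)$, so they are regular on $X$. As $X$ is normal,
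$f$ is regular on $X$. Thus $R(X^{\circ}) = R(X)$. This ring is integrally
closed because $X$ is normal, and is a finite $R(N)$-module because $\psi$ is
proper \cite[3.2.1]{Gro61}. This proves (1), and since its ring of
$C$-invariants is $R(N)$, the map $\eta$ is a quotient by $C$.

The map $\varphi$ is proper because $\eta \circ \varphi$ is proper and $\eta$
is separated \cite[II.4.8]{Har77}. Finally, $O$ is covered by principal open
sets $N_a$, with $a \in R(N)$. For each of these, $\psi^{-1}(N_a)$ is finite
over $N_a$, hence affine, and its ring of functions is $R(X)[a^{-1}]$
\cite[II.5.14]{Har77}. So $\varphi$ maps it isomorphically onto
$\Spec R(X)[a^{-1}] = \eta^{-1}(N_a)$.
\end{proof}

\subsection{Semisimple groups} \label{ss.semisimple}
Fix a Borel subgroup $B = TU$ of $G$, with maximal torus $T$ and unipotent
radical $U$, and let $\fb$ and $\fu$ be the Lie algebras of $B$ and $U$. The
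positive roots $\Phi^+ \subset \Phi$ are the weights of $\fu$, and
$\ga_1, \ldots, \ga_r$ are the simple roots. We write $W$ for the Weyl group,
$\cp \supset \cq$ for the weight and root lattices, and $e^{\gl}$ for the
function on $T$ given by $\gl \in \cp$. It is trivial on $Z$ exactly when
$\gl \in \cq$. Under the action of $T$ on $R(T)$ it has weight $-\gl$.

Until Section \ref{s.other}, $\nu = \sum E_{\ga_i}$ is a sum of nonzero
simple root vectors, so $\co^{pr} = G \cdot \nu$. We use three classical
facts, which are also taken as background in \cite{Gra19}; see \cite{Kos59},
\cite{Kos63} and \cite{Jan04}.
\begin{enumerate}
\item[(a)] $G^{\nu} = Z \times U^{\nu}$, and $U^{\nu}$ is connected. Thus
$\tco^{pr} = G/U^{\nu}$.
\item[(b)] The map $\mu: \tn = G \times^B \fu \to \cn$,
$[g,x] \mapsto g \cdot x$, is proper, and is an isomorphism over the dense
open set $\co^{pr}$.
\item[(c)] $\cn$ is normal and $\cn \setminus \co^{pr}$ has codimension at
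least $2$. Thus $R(\co^{pr}) = R(\cn)$.
\end{enumerate}

\section{The toric variety $\toric$} \label{s.toric}

We recall the definitions of \cite[Section 3]{Gra19}. Let $\toric_{ad}$ be
the span of the $E_{\ga_i}$. We identify it with the $B$-module
$\fu/[\fu,\fu]$, on which $U$ acts trivially. Pullback along
$t \mapsto t \cdot \nu$ identifies $R(\toric_{ad})$ with the subring
$\C[e^{\ga_1}, \ldots, e^{\ga_r}]$ of $R(T)$.

Let $\toric$ be the affine toric variety for $T$ such that $R(\toric)$ is
spanned by the $e^{\gl}$ for which $\gl \in \cp$ is a nonnegative rational
combination of simple roots. It is normal \cite[Section 2.1]{Ful93} and
contains $T$ as an open orbit. Let $B$ act on it through $B/U = T$. The
inclusion $R(\toric_{ad}) \subset R(\toric)$ gives a $B$-equivariant map
$\rho: \toric \to \toric_{ad}$, with $\rho(1) = \nu$.

Each coset of $\cq$ in $\cp$ contains exactly one weight
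$\gl_R = \sum a_i \ga_i$ with all $0 \leq a_i < 1$. Separating the
coefficients of a weight into integer and fractional parts gives
\begin{equation} \label{e.free}
R(\toric) = \bigoplus_{\gl_R} R(\toric_{ad}) \, e^{\gl_R}.
\end{equation}
The $Z$-invariants form the summand with $\gl_R = 0$. Therefore $\rho$ is a
quotient by $Z$, and $\rho^{-1}(\nu)$ is the orbit $Z \cdot 1 = Z \subset T$.

\section{The generalized Springer resolution} \label{s.main}

Following \cite{Gra19}, define
$$
\tu = \toric \times_{\toric_{ad}} \fu, \qquad \tm = G \times^B \tu,
$$
where $B$ acts on both factors of the fiber product. The projection
$\tu \to \fu$ induces a $G$-equivariant map $\teta: \tm \to \tn$.

\begin{Thm} \label{thm.main}
The $G$-orbit of $[1,(1,\nu)]$ is open in $\tm$ and isomorphic to
$\tco^{pr}$, and $R(\tm) = R(\tco^{pr})$. Thus the affinization of $\tm$ is a
map $\tmu: \tm \to \cm$. The variety $\cm$ is normal and contains $\tco^{pr}$
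as the open set $\eta^{-1}(\co^{pr})$. The map $\tmu$ is proper, and is an
isomorphism over $\tco^{pr}$. The diagram \eqref{e.diagram} is commutative
and $G$-equivariant, and both $\teta$ and $\eta$ are quotients by $Z$.
\end{Thm}

\begin{proof}
As varieties, $\fu = \toric_{ad} \times [\fu,\fu]$ and
$\tu = \toric \times [\fu,\fu]$. The flag variety is covered by open sets $D$
over which $G \to G/B$ has a section. Over such a set, $\teta$ is the map
\begin{equation} \label{e.local}
1 \times \rho \times 1: \ D \times \toric \times [\fu,\fu] \longrightarrow
D \times \toric_{ad} \times [\fu,\fu],
\end{equation}
and $Z$ acts only on the factor $\toric$. Hence $\tm$ is a normal variety and
$\teta$ is a quotient by $Z$. By (b), the map $\psi = \mu \circ \teta$ is
proper, and over $\co^{pr}$ it is a quotient by $Z$.

Also by (b), $\mu^{-1}(\nu)$ is the single point $[1,\nu]$. So
$$
\psi^{-1}(\nu) = \{ [1,(z,\nu)] \mid z \in Z \} \cong Z.
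$$
The group $G^{\nu} = Z \times U^{\nu}$ acts on this fiber, with $Z$ acting by
translation and $U^{\nu}$ acting trivially. Therefore $\psi^{-1}(\co^{pr})$
is the $G$-orbit of $[1,(1,\nu)]$, and this orbit is
$G/U^{\nu} = \tco^{pr}$.

By (c), Lemma \ref{lem.affinization} applies to $\psi: \tm \to \cn$ with
$O = \co^{pr}$ and $C = Z$. It gives all the remaining assertions.
\end{proof}

\begin{rem} \label{rem.same}
The map constructed in \cite{Gra19} is $G$-equivariant and takes
$[1,(1,\nu)]$ to the identity coset in $\tco^{pr}$. It therefore agrees with
$\tmu$ on a dense orbit, and so the two maps are equal.
\end{rem}

\section{Cohomology and applications} \label{s.applications}

For a $B$-module $E$, write $H^i(G/B,E)$ for the cohomology of the associated
sheaf on $G/B$. Let $\C_{\gl}$ be the one-dimensional $B$-module of weight
$\gl$. By \eqref{e.free}, $R(\tu)$ is free over $R(\fu) = S(\fu^*)$ on the
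functions $e^{\gl_R}$, and these are $B$-eigenvectors. Since $\tm \to G/B$ is
an affine map, we have an isomorphism of $G$-modules
\begin{equation} \label{e.cohomology}
H^i(\tm, \co_{\tm}) =
\bigoplus_{\gl_R} H^i(G/B, S(\fu^*) \otimes \C_{-\gl_R}).
\end{equation}
Both applications follow once this is known to vanish for $i>0$.

\subsection{The weights $\gl_R$} \label{ss.weights}
Fix a $W$-invariant inner product on the real span of $\cp$. Call a weight
\emph{shortest} if it has minimal length in its coset modulo $\cq$. The set
of shortest weights is stable under $W$ and under negation. We use two facts
about root systems: dominant weights are nonnegative combinations of simple
roots, and each coset contains exactly one minimal dominant weight
$\gl_{dom}$ (see \cite[Section 13, Exercises 8 and 13]{Hum72}). For the coset
$\cq$ we have $\gl_{dom} = 0$.

Part (2) of the next proposition is classical. The two parts together show
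that $\gl_R$ and $\gl_{dom}$ are $W$-conjugate, which is verified type by
type in \cite[Proposition 5.8]{Gra19}.

\begin{Prop} \label{p.shortest}
\begin{enumerate}
\item Each $\gl_R$ is shortest.
\item A shortest weight is $W$-conjugate to the weight $\gl_{dom}$ of its
coset.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) In a given coset, consider the shortest weights $\gamma = \sum c_i \ga_i$
with all $c_i < 1$. They are finite in number, and the antidominant conjugate
of any shortest weight is one of them. Choose one with $\sum c_i$ maximal.
It is enough to show that no $c_i$ is negative.

Suppose instead that $\gamma_- = \sum_{c_i<0} c_i \ga_i$ is nonzero. Since
$(\ga_i,\ga_j) \leq 0$ for $i \neq j$, we have
$(\gamma - \gamma_-, \gamma_-) \geq 0$, so $(\gamma,\gamma_-) > 0$. Hence
there is an $i$ with $c_i < 0$ and $(\gamma,\ga_i) < 0$. The integer
$2(\gamma,\ga_i)/(\ga_i,\ga_i)$ is then at most $-1$, which means that
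$|\gamma + \ga_i| \leq |\gamma|$. So $\gamma + \ga_i$ is shortest, and its
coefficients are still less than $1$. This contradicts maximality.

(2) We may assume that the shortest weight $\gl$ is dominant. If
$\gl = \kappa + \beta$, with $\kappa$ a dominant weight and $\beta$ a sum of
positive roots, then
\begin{equation} \label{e.length}
|\gl|^2 = |\kappa|^2 + 2(\kappa,\beta) + |\beta|^2
\geq |\kappa|^2 + |\beta|^2,
\end{equation}
so $\beta = 0$. Thus $\gl$ is minimal among dominant weights.
\end{proof}

\subsection{Cohomology vanishing} \label{ss.vanishing}
The following result is known: it is deduced in \cite[Theorem 1.3]{Gra92}
from a theorem of Hesselink \cite{Hes76}. We include a proof by Hesselink's
method, to show that only the length of the weight matters.

Let $\delta$ be half the sum of the positive roots. With our conventions,
Bott's theorem \cite{Bot57} says that $H^i(G/B,\C_{\gamma})$ can be nonzero
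only if $\gamma - \delta$ is regular and $i$ is the number of
$\ga \in \Phi^+$ with $(\gamma - \delta, \ga) > 0$.

\begin{Prop} \label{p.vanishing}
If $\gl$ is shortest, then $H^i(G/B, S(\fu^*) \otimes \C_{\gl}) = 0$ for all
$i > 0$.
\end{Prop}

\begin{proof}
The Killing form identifies $\fu^*$ with $\fg/\fb$. So $S^n(\fu^*)$ has a
Koszul resolution by the $B$-modules $S^{n-j}(\fg) \otimes \Exterior^j \fb$,
$0 \leq j \leq n$. Since $S^{n-j}(\fg)$ is a $G$-module, it suffices to show
that $H^i(G/B, \Exterior^j \fb \otimes \C_{\gl}) = 0$ for $i > j$. The
composition factors of $\Exterior^j \fb \otimes \C_{\gl}$ have the form
$\C_{\gamma}$, where $\gamma = \gl + \sum_{\ga \in A} \ga$ for a subset
$A \subset \Phi^+$ with $|A| \leq j$. We show that
$H^i(G/B,\C_{\gamma}) \neq 0$ forces $i = |A|$.

By Bott's theorem,
$\Psi = \{ \ga \in \Phi \mid (\gamma - \delta,\ga) > 0 \}$ is a positive
system, and $i = |\Psi \cap \Phi^+|$. Put
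$A' = A \cup -(\Phi^+ \setminus A)$. Then
$$
\gl + \tfrac{1}{2} \sum_{\ga \in A'} \ga \ = \ \gamma - \delta \ = \
\kappa + \tfrac{1}{2} \sum_{\ga \in \Psi} \ga,
$$
where the weight $\kappa$ is dominant for $\Psi$, because $\gamma - \delta$
is strictly dominant for $\Psi$. Each of $A'$ and $\Psi$ contains exactly one
root from every pair $\pm\ga$. Hence $\gl = \kappa + \beta$, where $\beta$ is
the sum of the roots in $\Psi \setminus A'$. By \eqref{e.length}, applied to
the positive system $\Psi$, we have $\beta = 0$. Therefore $\Psi = A'$ and
$i = |A|$.
\end{proof}

Each $-\gl_R$ is shortest by Proposition \ref{p.shortest}, so
\eqref{e.cohomology} gives the following.

\begin{Cor} \label{c.vanishing}
$H^i(\tm, \co_{\tm}) = 0$ for all $i>0$. \qed
\end{Cor}

\subsection{The singularities of $\cm$} \label{ss.gorenstein}
A normal variety has rational singularities if the higher direct images of
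the structure sheaf vanish for one, or equivalently every, resolution. Such a
variety is Cohen--Macaulay \cite[Theorem 5.10]{KM98}. Toric varieties have
rational singularities \cite[Section 3.5]{Ful93}.

\begin{Thm}[Broer] \label{thm.gorenstein}
$\cm$ has rational singularities and is Gorenstein.
\end{Thm}

\begin{proof}
By \eqref{e.local}, $\tm$ is locally the product of $\toric$ and a smooth
variety, so it has rational singularities. For any resolution $Y \to \tm$ we
therefore have $H^i(Y,\co_Y) = H^i(\tm,\co_{\tm}) = 0$ for $i>0$. By Theorem
\ref{thm.main}, $Y$ is also a resolution of the normal affine variety $\cm$.
So $\cm$ has rational singularities, and is Cohen--Macaulay.

The top power of the Kirillov--Kostant symplectic form pulls back to a
nowhere vanishing form of top degree on $\tco^{pr} = \eta^{-1}(\co^{pr})$.
The complement of this set has codimension at least $2$, by (c) and the
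finiteness of $\eta$. The dualizing sheaf of the normal variety $\cm$ is
reflexive, so it is trivial. Hence $\cm$ is Gorenstein.
\end{proof}

\subsection{The $G$-module $R(\cm)$} \label{ss.mult}
An irreducible $G$-module $F$ occurs in $\Ind_T^G \C_{\gl}$ with multiplicity
equal to the dimension of the weight space $F_{\gl}$. In particular, the
isomorphism class of $\Ind_T^G \C_{\gl}$ depends only on the $W$-orbit of
$\gl$. For every weight $\gl$ we have the standard identity (see
\cite[Lemma 2.1]{McG89})
\begin{equation} \label{e.euler}
\sum_i (-1)^i H^i(G/B, S(\fu^*) \otimes \C_{\gl}) = \Ind_T^G \C_{\gl}.
\end{equation}
Indeed, by the theorems of Bott and Weyl, the multiplicity of $F$ in the
Euler characteristic of a finite-dimensional $B$-module $E$ is the constant
term of $\ch(F^*) \ch(E) \prod_{\ga \in \Phi^+} (1 - e^{-\ga})$. On summing
over $E = S^n(\fu^*) \otimes \C_{\gl}$, the product cancels against
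$\ch S(\fu^*)$, leaving $\dim F_{\gl}$.

\begin{Thm}[Graham] \label{thm.mult}
There are isomorphisms of $G$-modules
$$
R(\tco^{pr}) \cong \bigoplus_{\gl_R} \Ind_T^G \C_{\gl_R}
\cong \bigoplus_{\gl_{dom}} \Ind_T^G \C_{\gl_{dom}}.
$$
\end{Thm}

\begin{proof}
By Theorem \ref{thm.main}, $R(\tco^{pr}) = H^0(\tm,\co_{\tm})$. By Corollary
\ref{c.vanishing} and equations \eqref{e.cohomology} and \eqref{e.euler},
this is $\bigoplus_{\gl_R} \Ind_T^G \C_{-\gl_R}$. Each of the families
$\{-\gl_R\}$ and $\{\gl_R\}$ consists of one shortest weight from every
coset. By Proposition \ref{p.shortest}, each agrees with $\{\gl_{dom}\}$ up
to $W$-conjugacy.
\end{proof}

\section{Arbitrary nilpotent orbits} \label{s.other}

We now prove the version of Theorem \ref{thm.main} for an arbitrary orbit,
which is stated as \cite[Theorem 7.3]{Gra19}. In this section $\nu$ is any
nonzero nilpotent element, $\co = G \cdot \nu$, and $\tco = G/G^{\nu}_0$. Put
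$\cn_{\co} = \Spec R(\co)$ and $\cm_{\co} = \Spec R(\tco)$.

Complete $\nu$ to an $\mathfrak{sl}_2$-triple with neutral element $h$, and
let $\fg = \bigoplus \fg_i$ be the grading by the eigenvalues of $\ad h$. Let
$P = L U_P$ be the parabolic subgroup with Lie algebra $\fg_{\geq 0}$, where
$L$ has Lie algebra $\fg_0$. Put $V = \fg_{\geq 2}$ and
$\tn_{\co} = G \times^P V$. The following standard facts take the place of
(a), (b) and (c); see \cite[Prop.~2.4]{BV85}, \cite[Section 4.2]{Kos59},
\cite[Section 3]{McG89} and \cite{Jan04}.
\begin{enumerate}
\item[(a$'$)] $G^{\nu} = L^{\nu} \ltimes U_P^{\nu}$ with $U_P^{\nu}$
connected, and $L \cdot \nu$ is open in $\fg_2$. We write
$C_{\nu} = G^{\nu}/G^{\nu}_0 = L^{\nu}/L^{\nu}_0$.
\item[(b$'$)] The map $\tn_{\co} \to \overline{\co}$,
$[g,x] \mapsto g \cdot x$, is proper and is an isomorphism over $\co$.
\item[(c$'$)] $\cn_{\co}$ is the normalization of $\overline{\co}$.
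\end{enumerate}
Since $\tn_{\co}$ is smooth, the map in (b$'$) lifts to a proper map
$\mu: \tn_{\co} \to \cn_{\co}$, which is an isomorphism over $\co$.

As in \cite{Gra19}, let $\rho: \toric \to \fg_2$ be the normalization of
$\fg_2$ in the function field of $L/L^{\nu}_0$. This is a finite map. Since
$L/L^{\nu}_0$ is normal, $R(\toric)$ is a subring of $R(L/L^{\nu}_0)$. It is
stable under left translation by $L$ and right translation by $C_{\nu}$, so
these groups have commuting algebraic actions on $\toric$. The ring
$R(\toric)^{C_{\nu}}$ consists of the rational functions on $\fg_2$ that are
integral over $R(\fg_2)$, so it equals $R(\fg_2)$. Thus $\rho$ is a quotient
by $C_{\nu}$. Finally, $L/L^{\nu}_0$ is normal and finite over the open set
$L \cdot \nu$, so it equals $\rho^{-1}(L \cdot \nu)$. In particular,
$\rho^{-1}(\nu) = L^{\nu}/L^{\nu}_0$.

Let $P$ act on $\toric$ and on $\fg_2 = V/\fg_{\geq 3}$ through $L$, and
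define
$$
\tm_{\co} = G \times^P (\toric \times_{\fg_2} V).
$$
The group $C_{\nu}$ acts on $\tm_{\co}$ through the factor $\toric$, and
projection to $V$ induces a map $\teta: \tm_{\co} \to \tn_{\co}$.

\begin{Thm} \label{thm.other}
The variety $\tm_{\co}$ contains $\tco$ as an open $G$-orbit, and
$R(\tm_{\co}) = R(\tco)$. The affinization
$\tmu: \tm_{\co} \to \cm_{\co}$ is proper, and is an isomorphism over the
open subset $\tco = \eta^{-1}(\co)$ of $\cm_{\co}$. The diagram
$$
\begin{CD}
\tm_{\co} @>{\teta}>> \tn_{\co} \\
@V{\tmu}VV @VV{\mu}V \\
\cm_{\co} @>{\eta}>> \cn_{\co}
\end{CD}
$$
is commutative and $G$-equivariant, and both $\teta$ and $\eta$ are quotients
by $C_{\nu}$.
\end{Thm}

\begin{proof}
Locally over $G/P$, the map $\teta$ is the product of $\rho$ with the
identity map of a smooth variety $D \times \fg_{\geq 3}$. Hence $\tm_{\co}$
is a normal variety and $\teta$ is a quotient by $C_{\nu}$. So
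$\psi = \mu \circ \teta$ is proper, and over $\co$ it is a quotient by
$C_{\nu}$. Since $\mu^{-1}(\nu) = \{[1,\nu]\}$, we have
$$
\psi^{-1}(\nu) = \{ [1,(c,\nu)] \mid c \in L^{\nu}/L^{\nu}_0 \}.
$$
On this fiber $L^{\nu}$ acts by left translation and $U_P^{\nu}$ acts
trivially. Thus $G^{\nu}$ acts transitively, with stabilizer
$L^{\nu}_0 U_P^{\nu} = G^{\nu}_0$, and $\psi^{-1}(\co) = G/G^{\nu}_0 = \tco$.
Now apply Lemma \ref{lem.affinization} to $\psi: \tm_{\co} \to \cn_{\co}$,
with $O = \co$ and $C = C_{\nu}$.
\end{proof}

\end{document}
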